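\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Binary trees avoiding tangrams and anagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{abelian square} is a word whose second half is an anagram of its first half, like $\mathtt{reappear}$. A \emph{tangram} is a word in which no letter has an odd number of occurrences, like $\mathtt{appeases}$. A vertex coloring of a graph is \emph{anagram-free} if no path spells an abelian square, and it is a \emph{parity coloring} if no path spells a tangram.

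How many colors do such colorings need on the complete binary tree with $h$ levels? One color per level is enough for both purposes. The known lower bounds are of order $\sqrt{h/\log h}$ for anagram-free colorings and $\sqrt h$ for parity colorings, and the true order of growth has been an open problem in both cases.

We prove that the answer to both questions is
$$h\cdot 2^{-\Theta\left(\sqrt{\log h\,\log\log h}\right)}.$$
So the number of colors is $h^{1-o(1)}$, and yet it is smaller than $h$ by more than any power of $\log h$. The upper bound is a construction based on \emph{Zimin words}. The lower bound comes from estimating the \emph{entropy} of the letter counts along a random branch of the tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the number of colors needed to keep two kinds of repetitions off the paths of a binary tree. The \emph{Parikh vector} of a word records how many times each letter occurs in it. A nonempty word $UV$ is an \emph{abelian square} if $U$ and $V$ have the same Parikh vector. A nonempty word is a \emph{tangram} if all entries of its Parikh vector are even. Every abelian square is a tangram, but not conversely. For example, $\mathtt{reap|pear}$ is an abelian square, while $\mathtt{appe|ases}$ is only a tangram.

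For words the situation is well understood. Ker\"anen \cite{Keranen} showed that abelian squares can be avoided with four letters, which answered a question of Erd\H{o}s. Tangrams cannot be avoided at all: over $q$ letters the longest words with no tangram factor have length $2^q-1$ (see \cite{Tangrams}). This length is attained by the \emph{Zimin words} $a$, $aba$, $abacaba,\ldots$.

Both notions have been carried over to graphs. A vertex coloring of a graph $G$ is \emph{anagram-free} if the sequence of colors on a path is never an abelian square. The least number of colors in such a coloring is denoted by $\pi_\alpha(G)$. This parameter was introduced by Kam\v{c}ev, {\L}uczak, and Sudakov \cite{KLS}, and independently by Wilson and Wood \cite{WW}. A \emph{parity coloring} is one in which the sequence of colors on a path is never a tangram, and the least number of colors is then denoted by $\chi_p(G)$. It goes back to Borowiecki, Budajov\'a, Jendrol', and Kraj\v{c}i \cite{BBJK}.

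Let $T_{h,d}$ be the complete $d$-ary tree with levels $1,2,\ldots,h$, the root being on level $1$, and let $T_h=T_{h,2}$. If every level gets its own color, then the top vertex of a path has a color that is not repeated on this path. Hence
$$\pi_\alpha(T_{h,d})\leqslant\chi_p(T_{h,d})\leqslant h.$$
Kam\v{c}ev, {\L}uczak, and Sudakov \cite{KLS} proved that $\pi_\alpha(T_h)=\Omega(\sqrt{h/\log h})$, so Ker\"anen's theorem does not extend even to binary trees. They left open the gap between this bound and the linear one. The same gap is present for parity colorings. Cheilaris, Keszegh, and P\'alv\"olgyi \cite{CKP} proved that $\chi_p(T_h)$ lies between $\sqrt h$ and $(1/\log_23+o(1))h$, and Soukup \cite{Soukup} added a logarithmic term to the lower bound. As far as we know, neither a lower bound of higher order nor a sublinear upper bound has been obtained for either parameter.

Our main result shows that the truth lies at neither end. Put
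$$L(h)=\sqrt{\log_2h\cdot\log_2\log_2h}.$$

\begin{theorem}\label{thm:main}
For every fixed $d\geqslant2$ and all sufficiently large $h$,
$$h\cdot2^{-10L(h)}\leqslant\pi_\alpha(T_{h,d})\leqslant\chi_p(T_{h,d})\leqslant h\cdot2^{-\frac23L(h)}.$$
\end{theorem}

Our use of Zimin words follows the paper of D\k{e}bski, Grytczuk, Pawlik, Przyby{\l}o, and \'Sleszy\'nska-Nowak \cite{Tangrams} on words avoiding tangrams that can be rearranged into a square with few cuts. Their words have two tracks. One track repeats a Zimin word periodically, so that a short factor always has a letter left unpaired. The other track deals with the remaining tangrams. It is found by entropy compression, using the fact that a long tangram with few cuts has a short description. Graphs are not considered in \cite{Tangrams}, and on trees Zimin words take on a new role.

The upper bound again uses two tracks. The first depends only on the level and is built on a periodically repeated word of Zimin type. It leaves room only for tangrams of a very special shape. The second track destroys these by letting each letter of high rank record the turns taken at a few letters of the rank just below. That colors can be saved by letting them depend on the branch is already visible in \cite{CKP}, where the saving is a constant factor.

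\begin{theorem}\label{thm:upper}
For all integers $d,k\geqslant2$ and $h\geqslant2k^{k^2}$, we have $\chi_p(T_{h,d})\leqslant6h\,(d/k)^k$.
\end{theorem}

Short descriptions also appear in the lower bound. As in \cite{KLS}, we look for two branches of the tree with equal Parikh vectors. If a color is repeated on a branch, then the Parikh vector just before the repetition must reveal the turn taken at the earlier occurrence. A piece of the branch with few distinct colors has a Parikh vector with a short description, so it can reveal only few turns. Thus reusing some colors requires other colors that are still fresh, and reusing these requires yet others, on a much larger scale. In this sense every economical coloring has to imitate the hierarchy of ranks behind Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For all sufficiently large $h$, we have $\pi_\alpha(T_h)\geqslant h\cdot2^{-10L(h)}$.
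\end{theorem}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. In Section~\ref{sec:together} we derive Theorem~\ref{thm:main} and list some consequences. A few open problems are collected in Section~\ref{sec:remarks}.

\section{Zimin words and guards; proof of Theorem \ref{thm:upper}}\label{sec:upper}

Fix $k\geqslant2$. We use the following variant of Zimin words over the alphabet $\{0,1,\ldots,k\}$:
$$Z_0=0,\qquad Z_{j+1}=\underbrace{Z_jZ_j\cdots Z_j}_{k}\,(j+1)\quad\text{for }0\leqslant j<k.$$
For instance, $k=2$ gives $Z_1=001$ and $Z_2=0010012$. The symbol $j$ occurs $k^{k-j}$ times in $Z_k$, so $k^k\leqslant|Z_k|\leqslant2k^k$.

Put $N=k^k$, and let $S$ be a positive multiple of $N^{k-1}$. Write $S$ copies of $Z_k$ one after another on the levels $1,2,\ldots,S|Z_k|$. The symbol written on a level is the \emph{rank} of this level, and each copy of $Z_k$ is a \emph{section}. For $0\leqslant j<k$, divide the sections into consecutive groups of $N^j$, called \emph{$j$-epochs}. In particular, a $0$-epoch is just a section.

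In the recursive decomposition of its section, a level $p$ of rank $j<k$ lies in exactly one copy of $Z_{j+1}$. The last level of this copy is the \emph{guard} of $p$. It has rank $j+1$ and comes after $p$ in the same section. Each level of positive rank is the guard of exactly $k$ levels.

The first track of our coloring is a word $W=w_1w_2\cdots$ with one letter for each level. Levels of different ranks get different letters, and within each rank we proceed as follows.
\begin{itemize}
\item Two levels of rank $0$ get the same letter if and only if they lie in the same section and have the same position in their copies of $Z_1$.
\item Two levels of rank $j$, where $1\leqslant j<k$, get the same letter if and only if they lie in the same $j$-epoch and have the same position in their $(j-1)$-epochs.
\item Each level of rank $k$ gets a letter of its own.
\end{itemize}
There are $kS$ letters of rank $0$ and $S$ letters of rank $k$. For $1\leqslant j<k$ the number of letters of rank $j$ is
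$$\frac S{N^j}\cdot N^{j-1}k^{k-j}=\frac S{k^j}.$$
So there are at most $2S$ letters of positive rank.

Consider a path in a rooted tree whose top vertex is on level $p$ and whose ends are on levels $q\leqslant r$. It meets level $p$ once, the levels $p+1,\ldots,q$ twice, and the levels $q+1,\ldots,r$ once. Hence it spells a tangram on the first track if and only if $w_p\,w_{q+1}\cdots w_r$ is a tangram. The next lemma shows that every such path has a weak spot.

\begin{lemma}\label{lem:guard}
Let $p\leqslant q\leqslant r$ be levels such that $w_p\,w_{q+1}\cdots w_r$ is a tangram. Then $p$ has rank less than $k$, its guard $g$ satisfies $p<g\leqslant r$, and the letter $w_g$ occurs exactly once in $w_pw_{p+1}\cdots w_r$.
\end{lemma}

\begin{proof}
The letter $w_p$ must be paired, so there is a level $p'$ with $q<p'\leqslant r$ and $w_{p'}=w_p$. Letters of rank $k$ are never repeated in $W$. Hence $p$ has some rank $j<k$, and none of the levels $q+1,\ldots,r$ has rank $k$. Every section ends with a level of rank $k$, so the levels $q+1,\ldots,r$ lie in a single section. This section contains $p'$, and $p'$ is in the same $j$-epoch as $p$. It follows that all levels from $p$ to $r$ lie in one $j$-epoch.

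If $j=0$, then $p'$ is in a later copy of $Z_1$ than $p$. If $j\geqslant1$, then $p'$ is in a later $(j-1)$-epoch than $p$, and so in a later section. In both cases $p<g<p'\leqslant r$. Finally, $w_g$ has rank $j+1$, and a letter of rank $j+1$ occurs at most once in a $j$-epoch.
\end{proof}

It remains to add a second track that takes advantage of the weak spot.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $N^{k-1}|Z_k|\leqslant2k^{k^2}\leqslant h$, so we may choose a multiple $S$ of $N^{k-1}$ with $h\leqslant S|Z_k|\leqslant2h$. Then $S\leqslant2h/k^k$.

Number the children of every internal vertex of $T_{h,d}$ from $1$ to $d$. Let $x$ be a vertex on level $g$, and let $p<g$. The \emph{turn of $x$ at level $p$} is the number of the child through which the path from the root to $x$ leaves level $p$. If $g$ has rank $0$, we color $x$ with $w_g$. Otherwise we color $x$ with the pair consisting of $w_g$ and the sequence of turns of $x$ at the $k$ levels guarded by $g$. The number of colors is at most
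$$kS+2d^kS\leqslant3d^kS\leqslant6h\,(d/k)^k.$$

Suppose that some path spells a tangram. Let its top vertex $z$ be on level $p$ and its ends on levels $q\leqslant r$. The color of a vertex determines the letter of its level, so $w_p\,w_{q+1}\cdots w_r$ is a tangram too. Let $g$ be the guard of $p$. By Lemma~\ref{lem:guard}, the path meets level $g$, and no vertex of the path on another level has the letter $w_g$.

If the path has one vertex on level $g$, then the color of this vertex occurs on the path exactly once. If it has two, then they descend from different children of $z$. Their turns at level $p$ differ, and hence so do their colors. Again some color occurs on the path exactly once, which is a contradiction.
\end{proof}

\section{Entropy of Parikh vectors; proof of Theorem \ref{thm:lower}}\label{sec:lower}

Until the last proof of this section, we assume that $h=2^\ell$ with $\ell\geqslant11$, and that $T_h$ has an anagram-free coloring with $c\leqslant h$ colors. We write $[n]=\{1,2,\ldots,n\}$.

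A \emph{branch} is a path $x_1x_2\cdots x_h$ from the root to a leaf. It is described by its turns $b_1,\ldots,b_{h-1}\in\{0,1\}$, where $b_j$ tells which child of $x_j$ is $x_{j+1}$. The color of $x_i$ is denoted by $a_i$. The following observation is the only place where the coloring is required to be anagram-free.

\begin{lemma}\label{lem:memory}
Suppose that a branch satisfies $a_j=a_i$ for some $j<i$. Then every branch with the same turns $b_1,\ldots,b_{j-1}$ and the same Parikh vector of $a_1\cdots a_{i-1}$ has also the same turn $b_j$.
\end{lemma}

\begin{proof}
Let $x_1'\cdots x_h'$ be such a branch with the other turn at level $j$. The two branches share their first $j$ vertices, so the colors of $x_{j+1}\cdots x_{i-1}$ and of $x'_{j+1}\cdots x'_{i-1}$ have the same Parikh vector. Since $x_i$ and $x_j$ have the same color, the path
$$x_ix_{i-1}\cdots x_{j+1}\;\big|\;x_jx'_{j+1}\cdots x'_{i-1}$$
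spells an abelian square.
\end{proof}

From now on the branch is chosen uniformly at random, so the turns are independent fair bits. We measure entropy $H$ and mutual information $I$ with natural logarithms, and we use three standard facts (see \cite{CT}). The first is the chain rule for mutual information. The second is that a random object with a prefix-free encoding over $A$ symbols has entropy at most $\ln A$ times the expected length of the encoding. The third is Pinsker's inequality, by which the relative entropy of two coins with biases $p$ and $p'$ is at least $2(p-p')^2$.

For $0\leqslant s\leqslant\ell$, divide $[h]$ into consecutive intervals of length $2^s$, called \emph{$s$-blocks}. For $s>\ell$ the only $s$-block is $[h]$. For a block $J$, let $P(J)$ be the Parikh vector of the colors $a_i$ with $i\in J$, and let $n(J)$ be the number of distinct colors among them.

For $t\in[h-1]$, let $2^{s(t)}$ be the largest power of two dividing $t$. Put $t^-=t-2^{s(t)}$, and let $J_t$ be the $s(t)$-block $\{t^-+1,\ldots,t\}$. The \emph{chain} of $t$ consists of the positive numbers among $t,t^-,(t^-)^-,\ldots$. It has at most $\ell$ members, and their blocks partition $[t]$. For instance, the chain of $13$ is $13,12,8$, with blocks $\{13\}$, $\{9,\ldots,12\}$, and $\{1,\ldots,8\}$.

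We first show that every turn revealed by Lemma~\ref{lem:memory} can be charged to one block of a chain, and that a block with few colors receives few charges.

\begin{lemma}\label{lem:charge}
There are sets $F_1,\ldots,F_{h-1}\subseteq[h-1]$, depending on the branch, with the following properties.
\begin{enumerate}
\item[(i)] If $j<i$ and $a_j=a_i$, then $j\in F_t$ for some $t$ in the chain of $i-1$.
\item[(ii)] For every $t\in[h-1]$, we have $\E|F_t|\leqslant4\ell^3\,\E\,n(J_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O_0$ be constant, and define $O_t=(O_{t^-},P(J_t))$ for $t\in[h-1]$. Note that $O_t$ determines the Parikh vector of $a_1\cdots a_t$. For $j\in[h-1]$ consider the random variables
$$p_t(j)=\Pr(b_j=1\mid b_1,\ldots,b_{j-1},O_t),$$
and put
$$F_t=\Big\{j\in[h-1]:\ |p_t(j)-p_{t^-}(j)|\geqslant\frac1{2\ell}\Big\}.$$

Suppose that $j<i$ and $a_j=a_i$. By Lemma~\ref{lem:memory}, the value of $p_{i-1}(j)$ is $0$ or $1$, whereas $p_0(j)=1/2$. The chain of $i-1$ leads from one value to the other in at most $\ell$ steps, so some step changes it by at least $1/(2\ell)$. This proves (i).

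The expected relative entropy between the coins $p_t(j)$ and $p_{t^-}(j)$ equals the conditional mutual information $I(b_j;O_t\mid b_1,\ldots,b_{j-1},O_{t^-})$. So Pinsker's inequality and the chain rule give
$$2\sum_{j=1}^{h-1}\E\big(p_t(j)-p_{t^-}(j)\big)^2\leqslant I(b_1,\ldots,b_{h-1};O_t\mid O_{t^-})\leqslant H(P(J_t)).$$
Each member of $F_t$ contributes at least $1/(4\ell^2)$ to the sum of squares. Hence $\E|F_t|\leqslant2\ell^2H(P(J_t))$.

Now we describe $P(J_t)$ by listing the $n(J_t)$ colors that are present. Each is given with its multiplicity and with one bit saying whether it is the last on the list. This is a prefix-free encoding of length $n(J_t)$ over $2ch\leqslant2h^2$ symbols. Therefore
$$H(P(J_t))\leqslant\ln(2h^2)\,\E\,n(J_t)\leqslant2\ell\,\E\,n(J_t),$$
and (ii) follows.
\end{proof}

Next we measure how heavily colors are reused on each scale. For a level $i$, let $\mu_s(i)$ be the number of levels $j\leqslant i$ in the $s$-block of $i$ for which $a_j=a_i$. This number is positive and does not decrease with $s$, and $\mu_\ell(i)$ counts all occurrences of the color $a_i$ up to level $i$. We call $i$ \emph{$s$-fresh} if $\mu_s(i)=1$. Let $D_s$ be the expected number of $s$-fresh levels. Equivalently,
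$$D_s=\sum_{J}\E\,n(J),$$
where $J$ runs over the $s$-blocks. Then
$$h=D_0\geqslant D_1\geqslant D_2\geqslant\cdots,\qquad\text{and}\qquad D_s\leqslant c\quad\text{for }s\geqslant\ell.$$
Our aim is to show that this sequence cannot fall too quickly.

\begin{lemma}\label{lem:scale}
On every branch, one can assign a number $\sigma(i)\in\{0,1,\ldots,\ell-1\}$ to each level $i$ with $\mu_\ell(i)\geqslant2$ so that, for every $s<\ell$,
\begin{equation}\label{eq:scale}
\E\sum_{i:\,\sigma(i)=s}\frac{\mu_\ell(i)}{\mu_s(i)}\leqslant8\ell^5D_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_\ell(i)\geqslant2$. At least $\mu_\ell(i)/2$ levels $j<i$ satisfy $a_j=a_i$. By Lemma~\ref{lem:charge}(i), there is a $t$ in the chain of $i-1$ such that $F_t$ contains at least $\mu_\ell(i)/(2\ell)$ of them. Choose one such $t$ and put $\sigma(i)=s(t)$. As $t$ is in the chain of $i-1$, we have $t\leqslant i-1<t+2^{s(t)}$. In other words, $i$ lies in the $s(t)$-block $J_t^+$ that immediately follows $J_t$.

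It follows that, for fixed $s$,
$$\sum_{i:\,\sigma(i)=s}\frac{\mu_\ell(i)}{\mu_s(i)}\leqslant2\ell\sum_{t:\,s(t)=s}\ \sum_{j\in F_t}\ \sum_{i\in J_t^+:\,a_i=a_j}\frac1{\mu_s(i)}.$$
On the occurrences of one color in one $s$-block, the function $\mu_s$ takes the values $1,2,3,\ldots$ in turn. So the innermost sum is at most $1+\ln h\leqslant\ell$, and the right-hand side is at most $2\ell^2\sum_{t:\,s(t)=s}|F_t|$. The blocks $J_t$ with $s(t)=s$ are distinct $s$-blocks. Taking expectations and applying Lemma~\ref{lem:charge}(ii), we obtain \eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $s\geqslant0$ and $u\geqslant1$ be integers, and let $R=2^u$. Then
$$D_s\leqslant8\ell^6D_{s+u}+\frac{8\ell^6h}R+2\ell cR^2.$$
\end{lemma}

\begin{proof}
Call a level $i$ \emph{early} if $\mu_\ell(i)\leqslant R\,\mu_{s+u}(i)$, and \emph{late} otherwise. We count the two kinds separately.

\begin{claim}\label{claim:early}
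On every branch, at most $2\ell cR^2$ levels are both early and $s$-fresh.
\end{claim}

Fix a color, and consider an $(s+u)$-block containing an early level $i$ of this color. Let the color occur $m'$ times before the block and $m$ times inside it. Then
$$m'\leqslant\mu_\ell(i)\leqslant R\,\mu_{s+u}(i)\leqslant Rm.$$
So, in passing through this block, the number of occurrences seen so far grows by a factor of at least $1+1/R$. This number is at least $1$ after the first such block, and it never exceeds $h=2^\ell$. Since $(1+1/R)^R\geqslant2$, there are at most $1+\ell R\leqslant2\ell R$ such blocks. Each of them consists of at most $R$ $s$-blocks, so it contains at most $R$ $s$-fresh levels of our color. Summing over the $c$ colors proves Claim~\ref{claim:early}.

\begin{claim}\label{claim:late}
The expected number of late levels is at most $8\ell^6D_{s+u}+8\ell^6h/R$.
\end{claim}

A late level $i$ has $\mu_\ell(i)\geqslant2$, so $\sigma(i)$ is defined. If $\sigma(i)\leqslant s+u$, then
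$$\frac{\mu_\ell(i)}{\mu_{\sigma(i)}(i)}\geqslant\frac{\mu_\ell(i)}{\mu_{s+u}(i)}>R.$$
By \eqref{eq:scale}, each such value $s'$ of $\sigma$ accounts for at most $8\ell^5D_{s'}/R\leqslant8\ell^5h/R$ late levels in expectation. If $\sigma(i)>s+u$, we use only that the ratio $\mu_\ell(i)/\mu_{\sigma(i)}(i)$ is at least $1$. By \eqref{eq:scale}, each such value $s'$ accounts for at most $8\ell^5D_{s'}\leqslant8\ell^5D_{s+u}$ late levels in expectation. There are $\ell$ values of $\sigma$ in all, which proves Claim~\ref{claim:late}.

Adding the two bounds completes the proof of the lemma.
\end{proof}

The theorem now follows by iterating Lemma~\ref{lem:step}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
First let $h=2^\ell$ with $\ell$ large, and put
$$u=\big\lceil3\sqrt{\ell\log_2\ell}\,\big\rceil,\qquad R=2^u.$$
Suppose that $T_h$ has an anagram-free coloring with $c\leqslant h/R^3$ colors. Then $2\ell cR^2\leqslant2\ell h/R$, and Lemma~\ref{lem:step} yields
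$$D_s+\frac hR\leqslant11\ell^6\Big(D_{s+u}+\frac hR\Big)\leqslant\ell^7\Big(D_{s+u}+\frac hR\Big)$$
for every $s\geqslant0$. We apply this $m=\lceil\ell/u\rceil$ times, starting from $s=0$. Since $D_0=h$ and $D_{mu}\leqslant c\leqslant h/R$, we get $h\leqslant2\ell^{7m}h/R$. Taking logarithms,
$$u\leqslant1+7\Big(\frac\ell u+1\Big)\log_2\ell\leqslant\frac73\sqrt{\ell\log_2\ell}+7\log_2\ell+1.$$
For large $\ell$ this contradicts the choice of $u$. Hence $\pi_\alpha(T_{2^\ell})>2^{\ell-3u}$.

For an arbitrary large $h$, take $\ell=\lfloor\log_2h\rfloor$. The tree $T_h$ contains $T_{2^\ell}$, so $\pi_\alpha(T_h)>h\cdot2^{-3u-1}$. Finally, $3u+1\leqslant9L(h)+4\leqslant10L(h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and some consequences}\label{sec:together}

It only remains to choose the parameter $k$ in Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
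The tree $T_{h,d}$ contains $T_h$, so the first inequality follows from Theorem~\ref{thm:lower}. The second holds because abelian squares are tangrams. For the third, let $k$ be the largest integer with $2k^{k^2}\leqslant h$. Then
$$k^2\log_2k=(1+o(1))\log_2h\qquad\text{and}\qquad\log_2k=\big(\tfrac12+o(1)\big)\log_2\log_2h.$$
As $d$ is fixed, it follows that
$$k\log_2(k/d)=(1+o(1))\sqrt{k^2\log_2k\cdot\log_2k}=\Big(\frac1{\sqrt2}+o(1)\Big)L(h).$$
Since $1/\sqrt2>2/3$, Theorem~\ref{thm:upper} gives $\chi_p(T_{h,d})\leqslant h\cdot2^{-\frac23L(h)}$ for all large $h$.
\end{proof}

The lower bound also determines the exponent in the corresponding question about all trees of a given order.

\begin{corollary}\label{cor:trees}
The maximum of $\pi_\alpha(T)$ over all trees $T$ with at most $n$ vertices is $(\log_2n)^{1-o(1)}$. The same is true for trees of maximum degree three.
\end{corollary}

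\begin{proof}
For the lower bound take $T_h$ with $h=\lfloor\log_2n\rfloor$. The upper bound is well known. Give a color of its own to a vertex whose removal leaves components with at most $n/2$ vertices, and color the components recursively with a common set of further colors. This takes at most $\log_2n+1$ colors, and every path has a color that occurs on it exactly once.
\end{proof}

The coloring just described is a \emph{vertex ranking}: the colors can be ordered so that the largest color on every path is unique. The least number of colors in a vertex ranking is the \emph{treedepth} of the graph, and for $T_h$ it equals $h$ (see \cite{CKP}). Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:treedepth}
Treedepth is not bounded by any linear function of $\chi_p$, even on binary trees.
\end{corollary}

This should be compared with a theorem of Kun, O'Brien, Pilipczuk, and Sullivan \cite{KOPS}. If every path is required to have a color occurring exactly once, then on trees of bounded degree the number of colors needed is within a constant factor of the treedepth. So the saving in Theorem~\ref{thm:upper} really depends on colors that occur three or more times on a path.

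The saving also disappears if we color edges instead of vertices. In that case no top vertex stands between the two halves of a path, and the usual pigeonhole argument for Parikh vectors (compare \cite{KLS,WW}) suffices.

\begin{proposition}\label{prop:edges}
If $h$ is large, then every coloring of the edges of $T_h$ with at most $h/4$ colors has a path whose edges spell an abelian square.
\end{proposition}

\begin{proof}
We may assume that exactly $c=\lfloor h/4\rfloor$ colors are available. The number of possible Parikh vectors of the edges of a branch is at most
$$\binom{h+c}c\leqslant\Big(1+\frac ch\Big)^h\Big(1+\frac hc\Big)^c\leqslant\Big(\frac54\Big)^h5^{h/4}<2^{0.91h}.$$
There are $2^{h-1}$ branches, so two of them have the same Parikh vector. After deleting their common edges, we are left with the two halves of a path that spells an abelian square.
\end{proof}

\section{Final remarks}\label{sec:remarks}

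Our proofs place both $\log_2(h/\pi_\alpha(T_h))$ and $\log_2(h/\chi_p(T_h))$ between $(1/\sqrt2-o(1))L(h)$ and $(9+o(1))L(h)$. We have not tried to optimize these constants.

\begin{problem}
Does $\log_2(h/\pi_\alpha(T_h))/L(h)$ converge? If so, what is the limit, and is it the same for $\chi_p(T_h)$?
\end{problem}

On paths the two parameters behave very differently, since $\pi_\alpha$ is at most four while $\chi_p$ is unbounded. On complete binary trees we cannot tell them apart. The lower bound uses only abelian squares whose midpoint is next to the top vertex of the path, and the construction avoids all tangrams.

\begin{problem}
Is the ratio $\chi_p(T_h)/\pi_\alpha(T_h)$ bounded?
\end{problem}

By Theorem~\ref{thm:main}, complete trees of fixed degree with $n$ vertices have anagram-free colorings with $o(\log n)$ colors. Trees of other shapes might need more, and Corollary~\ref{cor:trees} leaves a little room for this.

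\begin{problem}
Is there a constant $\varepsilon>0$ such that, for every large $n$, some tree $T$ with $n$ vertices satisfies $\pi_\alpha(T)\geqslant\varepsilon\log_2n$?
\end{problem}

\end{document}
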